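# A short proof of Sartori's categorification theorem for $U_q(\mathfrak{gl}(1|1))$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sartori used subquotients of category $\mathcal O$ to categorify the commuting actions of $U_q(\mathfrak{gl}(1|1))$ and the Hecke algebra on $V^{\otimes n}$, and more generally the action of webs. We give a short proof of this theorem, for the same categories and functors and with the same identification of Grothendieck groups. The commutation of the functors follows from the universal property of Serre quotients. The computation in the Grothendieck group reduces to one vector in each weight space.

## 1. Introduction

**Known results.** Let $V$ be the vector representation of $U=U_q(\mathfrak{gl}(1|1))$. The main theorem of [Sa] gives a triangulated category with Grothendieck group $V^{\otimes n}$, and two commuting families of functors that lift the actions of $U$ and of the Hecke algebra $\mathcal H$. Its full form [Sa, Theorems 7.4, 7.19, 7.21] covers all modules $V(a_1)\otimes\cdots\otimes V(a_r)$ and all webs between them. It builds on work of Bernstein–Frenkel–Khovanov [BFK] and Mazorchuk–Stroppel [MS].

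Sartori and Stroppel [SS] relate these categories to $\mathfrak{sl}_k$-categorifications. Lauda and Manion [LM] deform the regular ones to Ozsváth–Szabó algebras, and lift $F$ and a rescaled $E$ there. Other categorified actions of $U$, on different categories, appear in [Ti], [EPV] and [X]. To my knowledge, the original proof is the only proof of the full theorem.

**What is new.** The theorem, the categories and the functors are Sartori's. The proof is new, and rests on three observations.

1. The categories come from two increasing chains of translation-stable Serre subcategories of $\mathcal O$, and the functor $\mathcal E$ is induced by the identity functor. This makes the commutation relations formal. (The description by Serre quotients is itself known [Sa, SS].)
2. For the regular block, the map to $V^{\otimes n}$ is a scalar multiple of an evaluation map $h\mapsto u_kh$, so it is automatically $\mathcal H$-linear. Weight spaces are cyclic over $\mathcal H$, so $E$ and $F$ need only be checked on one vector.
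3. At the level of Grothendieck groups, each singular case is a retract of the regular case.

The original proof uses the following, none of which is needed here:

- the Lie-theoretic and properly stratified structure of the subquotients;
- translation of proper standard modules between singular blocks, with its tableau case analysis;
- the comparison of Lusztig's and Kazhdan–Lusztig's canonical bases;
- the diagram calculus for the canonical basis, and the identification of that basis with projectives;
- the computation of the Ext form.

No result of [Sa] is used. The quoted inputs, listed in §2.2, concern ordinary graded category $\mathcal O$ and completed Grothendieck groups. The original proof relies on the same background. We do not reprove Sartori's separate results on canonical bases.

## 2. Setting and statement

We work over $\Bbbk=\mathbb C((q))$, because the completed Grothendieck groups are $\mathbb Z((q))$-modules. All our isomorphisms will be defined over $\mathbb C(q)$. Put
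$$[m]=\frac{q^m-q^{-m}}{q-q^{-1}},\qquad [m]_0!=q^{m(m-1)/2}[m]!=\sum_{w\in\mathfrak S_m}q^{2\ell(w)} .$$

Let $W=\mathfrak S_n$. For a composition $\mathbf a=(a_1,\dots,a_r)$ of $n$, let $W_{\mathbf a}$ be the Young subgroup and $w_{\mathbf a}$ its longest element, and put $[\mathbf a]!=\prod_i[a_i]!$. Write $\mathbf n=(1,\dots,1)$. For $J\subset\{1,\dots,n-1\}$ let $W_J=\langle s_i:i\in J\rangle$.

The Hecke algebra $\mathcal H$ has standard basis $H_w$ and quadratic relation $(H_i-q^{-1})(H_i+q)=0$. Define
$$C_i=H_i+q,\qquad S_{\mathbf a}=\sum_{w\in W_{\mathbf a}}q^{\ell(w_{\mathbf a})-\ell(w)}H_w,\qquad Y_J=\sum_{w\in W_J}(-q)^{\ell(w)}H_w .$$
Then $H_iS_{\mathbf a}=q^{-1}S_{\mathbf a}$ for $s_i\in W_{\mathbf a}$.

### 2.1 Representations and webs

For $a\ge1$, the $U$-module $V(a)$ has an even basis vector $v_0$ of weight $a\varepsilon_1$ and an odd basis vector $v_1$, with
$$Fv_0=v_1,\qquad Ev_1=[a]v_0,\qquad Ev_0=Fv_1=0,\qquad K=q^a .$$
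Tensor products are formed using the sign rule and
$$\Delta E=E\otimes K^{-1}+1\otimes E,\qquad \Delta F=F\otimes1+K\otimes F .$$

Put $V=V(1)$ and $V(\mathbf a)=\bigotimes_iV(a_i)$. The latter has the basis $v_\eta=\bigotimes_i v_{\eta_i}$, with $\eta\in\{0,1\}^r$. For $0\le k\le n$, the weight space $V(\mathbf a)_k$ is spanned by the $v_\eta$ with $\sum\eta_i=n-k$. As in [Sa], rescale $E$ to
$$E'=\frac{q^{n-k-1}}{[k+1]}\,E:\ V(\mathbf a)_k\to V(\mathbf a)_{k+1}.$$

The algebra $\mathcal H$ acts on $V^{\otimes n}$ from the right, commuting with $U$ [Mi]. The generator $H_i$ acts on the factors $i,i+1$ by
$$v_{00}\mapsto q^{-1}v_{00},\quad v_{01}\mapsto v_{10},\quad v_{10}\mapsto v_{01}+(q^{-1}-q)v_{10},\quad v_{11}\mapsto-qv_{11}.$$

The *split* $V(a+b)\to V(a)\otimes V(b)$ is
$$v_0\mapsto v_{00},\qquad v_1\mapsto v_{10}+q^av_{01}.$$
The *merge* $V(a)\otimes V(b)\to V(a+b)$ is
$$v_{00}\mapsto{a+b\brack a}v_0,\quad v_{01}\mapsto{a+b-1\brack a}v_1,\quad v_{10}\mapsto q^{-b}{a+b-1\brack b}v_1,\quad v_{11}\mapsto0 .$$

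Sartori's web category is generated by formal merges and splits of adjacent parts of a composition, subject to these relations:

- **(W1)** Operations in disjoint places commute.
- **(W2)** Merging is associative and splitting is coassociative.
- **(W3)** $\mathrm{merge}\circ\mathrm{split}={a+b\brack a}$.
- **(W4)** On three adjacent parts equal to $1$, we have $C_1C_2C_1+C_2=C_2C_1C_2+C_1$, where $C_i=\mathrm{split}\circ\mathrm{merge}$.

### 2.2 Standard facts

For each $\mathbf a$, fix a dominant integral weight $\lambda_{\mathbf a}$ of $\mathfrak{gl}_n$ with dot-stabiliser $W_{\mathbf a}$, taking $\lambda_{\mathbf n}=0$. Let $W^{\mathbf a}$ be the set of longest representatives of $W/W_{\mathbf a}$, and put $D(x)=\{i:s_ix<x\}$. We write $q$ for the grading shift.

**(O1) Grading** [BGS]. The block of $\lambda_{\mathbf a}$ is the module category of a basic finite-dimensional algebra $A_{\mathbf a}$. This algebra is non-negatively graded, with semisimple degree zero part. Let $\mathcal O_{\mathbf a}=A_{\mathbf a}\text{-gmod}$.

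For $x\in W^{\mathbf a}$, let $L_{\mathbf a}(x)$, $M_{\mathbf a}(x)$, $P_{\mathbf a}(x)$ be the simple, Verma and projective modules attached to $x\cdot\lambda_{\mathbf a}$, with heads in degree $0$. We omit the subscript $\mathbf n$. If $\ell(y)=\ell(x)+1$, every nonzero map $M(y)\to M(x)$ is homogeneous of degree $1$.

**(O2) Parabolic subcategories** [Hu, Ch. 9]. Let $\mathcal O^J_{\mathbf a}$ consist of the modules that are locally finite for the standard Levi subalgebra attached to $J$. It is the Serre subcategory generated by the shifts of the $L_{\mathbf a}(x)$ with $D(x)\cap J=\emptyset$. Translation functors preserve these subcategories.

For such $x$, the parabolic Verma module $M^J_{\mathbf a}(x)$ is the largest quotient of $M_{\mathbf a}(x)$ in $\mathcal O_{\mathbf a}^J$. The classes of these modules form a basis of the Grothendieck group of $\mathcal O^J_{\mathbf a}$.

**(O3) Translation** [So1, BGS, St]. Let $W_{\mathbf a}\subset W_{\mathbf b}$ and $d=\ell(w_{\mathbf b})-\ell(w_{\mathbf a})$. The graded translation functors $T_{\mathbf a}^{\mathbf b}:\mathcal O_{\mathbf a}\to\mathcal O_{\mathbf b}$ and $T_{\mathbf b}^{\mathbf a}:\mathcal O_{\mathbf b}\to\mathcal O_{\mathbf a}$ are exact, with adjunctions
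$$T_{\mathbf b}^{\mathbf a}\dashv q^dT_{\mathbf a}^{\mathbf b},\qquad T_{\mathbf a}^{\mathbf b}\dashv q^{-d}T_{\mathbf b}^{\mathbf a}.$$
Let $R^{\mathbf a}=\mathbb C[x_1,\dots,x_n]^{W_{\mathbf a}}$, with $\deg x_i=2$. Soergel's functor embeds the projectives of $\mathcal O_{\mathbf a}$ fully faithfully in graded $R^{\mathbf a}$-modules. It turns $T_{\mathbf a}^{\mathbf b}$ into restriction and $T_{\mathbf b}^{\mathbf a}$ into $q^{-d}R^{\mathbf a}\otimes_{R^{\mathbf b}}-$.

**(O4) Translation of Verma modules** ([Hu, Ch. 7]; for the graded form see [St], [CM1, §4], [CM2, §2.4]). Write $G(\mathcal B)=\Bbbk\otimes_{\mathbb Z[q^{\pm1}]}K_0(\mathcal B)$, and identify $G(\mathcal O_{\mathbf n})=\mathcal H$ by $[M(x)]=H_x$. The self-adjoint functor $\theta_{\mathbf a}=T_{\mathbf a}^{\mathbf n}T_{\mathbf n}^{\mathbf a}$ acts as right multiplication by $S_{\mathbf a}$, and $\theta_{\mathbf a}M(e)\cong P(w_{\mathbf a})$. For $x\in W^{\mathbf a}$ with $D(x)\cap J=\emptyset$,
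$$T_{\mathbf n}^{\mathbf a}M^J(x)\cong q^{-\ell(w_{\mathbf a})}M_{\mathbf a}^J(x).$$

**(AS) Completion** [AS, Theorem 1.1]. Let $B$ be a finite-dimensional non-negatively graded algebra with semisimple degree zero part. Let $D^\nabla(B\text{-gmod})\subset D^-(B\text{-gmod})$ consist of the complexes $X$ such that, for each $m$, only finitely many $H^i(X)$ are nonzero in degrees below $m$.

This category is triangulated. Its topological Grothendieck group, extended to $\Bbbk$, is $G(B\text{-gmod})$. Derived tensor product with a finite-dimensional graded bimodule preserves these categories and induces a $\Bbbk$-linear map.

### 2.3 The categories and the theorem

For $0\le k\le n$ put $J_k=\{k+1,\dots,n-1\}$. Let $\mathcal A_k=\mathcal O_{\mathbf a}^{J_k}$, and let $\mathcal N_k\subset\mathcal O_{\mathbf a}$ be the Serre subcategory generated by the $\mathcal O_{\mathbf a}^{\{i\}}$ with $i<k$. Define
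$$\mathcal Q_k(\mathbf a)=\mathcal A_k/(\mathcal A_k\cap\mathcal N_k),\qquad\mathcal Q(\mathbf a)=\bigoplus_{k=0}^n\mathcal Q_k(\mathbf a).$$
The simple objects of $\mathcal Q_k(\mathbf a)$, up to shift, are indexed by
$$\Lambda_k(\mathbf a)=\{x\in W^{\mathbf a}:\{1,\dots,k-1\}\subset D(x)\subset\{1,\dots,k\}\}.$$
The condition on $D(x)$ says that, in the word $x(1)\cdots x(n)$, the values $1,\dots,k$ occur in decreasing order and the values $k+1,\dots,n$ occur in increasing order. In particular $|\Lambda_k(\mathbf n)|=\binom nk$. For $x\in\Lambda_k(\mathbf a)$, let $\overline\Delta(x)$ be the image of $M^{J_k}_{\mathbf a}(x)$ in $\mathcal Q_k(\mathbf a)$.

Both $\mathcal A_k$ and $\mathcal N_k$ increase with $k$. So the inclusion $\mathcal A_k\subset\mathcal A_{k+1}$ induces an exact functor
$$\mathcal E_k:\mathcal Q_k(\mathbf a)\to\mathcal Q_{k+1}(\mathbf a).$$

To describe it concretely, write $\mathcal A_k=\bar A_k\text{-gmod}$ for a quotient $\bar A_k$ of $A_{\mathbf a}$. Let $f_k$ be the sum of the primitive idempotents indexed by the $x$ with $D(x)\supset\{1,\dots,k-1\}$, and put $B_k=f_k\bar A_kf_k$. The functor $M\mapsto f_kM$ identifies $\mathcal Q_k(\mathbf a)$ with $B_k\text{-gmod}$, and $\mathcal E_kN=f_{k+1}N$. Hence $\mathcal E_k$ has the left adjoint
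$$\mathcal F_k=B_kf_{k+1}\otimes_{B_{k+1}}-.\tag{1}$$
Put $\mathcal E=\bigoplus\mathcal E_k$ and $\mathcal F=\bigoplus\mathcal F_k$.

*Comparison with [Sa].* Sartori defines the graded category as modules over $B_k$ [Sa, §6.3.1]. He realises the quotient as a subcategory of presentable modules, on which the quotient functor is an equivalence. Restricting a translation functor to that subcategory therefore gives the induced functor on the quotient. His $\mathcal E_k$ is the inclusion followed by the quotient functor, and his $\mathcal F_k$ is its left adjoint. He labels cosets by their shortest elements, whereas we use the longest.

His proper standard modules are induced from modules over $\mathfrak{gl}_k\oplus\mathfrak{gl}_{n-k}$. The head of the inducing module is a simple Verma module times a finite-dimensional module, and induces to $M_{\mathbf a}^{J_k}(x)$. Its other composition factors induce to objects of $\mathcal N_k$. So his proper standard modules are our $\overline\Delta(x)$.

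**Theorem** (Sartori). *Let $n\ge1$, and let $\mathbf a$ range over the compositions of $n$.*

**(a)** *Translation functors induce exact functors between the categories $\mathcal Q_k(\mathbf a)$. Assign translation onto the wall to each merge, and translation out of the wall to each split. Then (W1)–(W4) hold up to isomorphism.*

**(b)** *The functors $\mathbb L\mathcal F\dashv\mathcal E$ are endofunctors of $D^\nabla\mathcal Q(\mathbf a)$. They commute with translation functors up to isomorphism, and $\mathcal E^2=(\mathbb L\mathcal F)^2=0$.*

**(c)** *There are isomorphisms $\Phi_{\mathbf a}:G(\mathcal Q_k(\mathbf a))\to V(\mathbf a)_k$ under which the functors in (a) act as the merges and splits, $\mathcal E$ acts as $E'$, and $\mathbb L\mathcal F$ acts as $F$.*

**(d)** *These are the isomorphisms of [Sa, §7.2]. That is, for $x\in\Lambda_k(\mathbf a)$,*
$$\Phi_{\mathbf a}[\overline\Delta(x)]=\frac{\prod_i[a_i-\eta_i]_0!}{[k]_0!}\,v_\eta ,$$
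*where $\eta_i=1$ exactly when $x$ takes a value greater than $k$ on the $i$-th block of $\mathbf a$.*

For $\mathbf a=\mathbf n$, the functor $\mathcal C_i=\theta_{(1,\dots,1,2,1,\dots,1)}$, with $2$ in position $i$, acts as $C_i$. The generator $E$ itself is lifted by the direct sum of shifts $q^{k+1-n}[k+1]\,\mathcal E_k$, and the Cartan generators are lifted by shifts. This gives the theorem as stated in the introduction of [Sa].

## 3. Proof

### Step 1. The functors: parts (a) and (b)

Consider first the categories $\mathcal O_{\mathbf a}$. An exact functor is determined by its restriction to projectives. By (O3), the web relations therefore reduce to isomorphisms of bimodules over the rings $R^{\mathbf a}$:

- In (W1), both composites are the same outer tensor product of bimodules.
- (W2) is transitivity of restriction and of induction.
- (W3) holds because $R^{(a,b)}$ is free over $R^{(a+b)}$, of graded rank $q^{ab}{a+b\brack a}$.
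- (W4) follows from Soergel's decomposition $B_sB_tB_s\cong B_{sts}\oplus B_s$ in three variables [So2], tensored with the invariants in the other variables.

In particular,
$$T_{\mathbf n}^{\mathbf a}T_{\mathbf a}^{\mathbf n}\cong[\mathbf a]!\,\mathrm{Id}.\tag{2}$$

By (O2), translation functors preserve $\mathcal A_k$ and $\mathcal N_k$. So they descend to the quotients $\mathcal Q_k$, together with all natural isomorphisms and adjunctions between them. This proves (a).

They commute with $\mathcal E$, because $\mathcal E$ is induced by an inclusion. Also $\mathcal E^2=0$, because
$$\mathcal A_k\subset\mathcal O_{\mathbf a}^{\{k+1\}}\subset\mathcal N_{k+2}\qquad(k\le n-2).$$
Every translation functor is left adjoint to a shifted translation functor. Taking left adjoints therefore shows that $\mathcal F$ commutes with translation functors and that $\mathcal F^2=0$.

Both $\mathcal F$ and the translation functors have exact right adjoints, so they preserve projectives. Hence these isomorphisms and the adjunction $\mathcal F\dashv\mathcal E$ pass to derived functors. Together with (AS), this proves (b).

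### Step 2. Two identities in $V^{\otimes n}$

Put $u_k=v_0^{\otimes k}\otimes v_1^{\otimes(n-k)}$. Abbreviate $Y_k=Y_{J_k}$ and $S_k=S_{(k,1,\dots,1)}$, with $S_0=1$.

Since $H_i$ sends $v_{01}$ to $v_{10}$, we have $(V^{\otimes n})_k=u_k\mathcal H$. Moreover $u_kH_i=q^{-1}u_k$ for $i<k$, and $u_kH_i=-qu_k$ for $i>k$. Therefore
$$u_kS_k=[k]!\,u_k,\qquad u_kY_k=[n-k]_0!\,u_k.\tag{3}$$

**Lemma 1.** *For $0\le k<n$,*
$$u_kS_{k+1}=[k]!\,Fu_{k+1},\qquad u_{k+1}Y_k=[n-k-1]_0!\,[k+1]\,E'u_k .$$

*Proof.* Decomposing into cosets gives
$$S_{k+1}=S_k\sum_{j=1}^{k+1}q^{j-1}H_kH_{k-1}\cdots H_j,\qquad Y_k=Y_{k+1}\sum_{j=0}^{n-k-1}(-q)^jH_{k+1}\cdots H_{k+j},$$
where empty products equal $1$.

The vector $p_j=u_kH_k\cdots H_j$ is $u_{k+1}$ with its $j$-th factor changed to $v_1$. The vector $t_j=u_{k+1}H_{k+1}\cdots H_{k+j}$ is $u_k$ with its $(k+1+j)$-th factor changed to $v_0$. The coproduct formulas give
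$$Fu_{k+1}=\sum_jq^{j-1}p_j,\qquad Eu_k=\sum_j(-1)^jq^{-(n-k-1-j)}t_j .$$
The second equation says that $\sum_j(-q)^jt_j=[k+1]E'u_k$. Now apply (3). ∎

### Step 3. Part (c) for the regular block

**Lemma 2.** *If $D(x)\cap J=\emptyset$, then $[M^J(x)]=Y_JH_x$. Hence $G(\mathcal O^J_{\mathbf n})=Y_J\mathcal H$.*

*Proof.* Induce the BGG resolution [Hu, Ch. 6] of the finite-dimensional Levi module of highest weight $x\cdot0$. This gives a resolution of $M^J(x)$ whose $j$-th term is the sum of the $M(wx)$ with $w\in W_J$ and $\ell(w)=j$. Here $\ell(wx)=j+\ell(x)$. By (O1), the resolution becomes graded when the $j$-th term is shifted by $q^j$. Its Euler characteristic is then $Y_JH_x$.

These elements span $Y_J\mathcal H$, because $Y_JH_i=-qY_J$ for $i\in J$. They span $G(\mathcal O_{\mathbf n}^J)$ by (O2). ∎

**The isomorphism.** On $G(\mathcal A_k)=Y_k\mathcal H$ define
$$\phi_k(h)=\frac{u_kh}{[k]!\,[n-k]_0!}.$$
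This map is $\mathcal H$-linear. By (3),
$$\phi_k(Y_kh)=\frac{u_kh}{[k]!}\qquad(h\in\mathcal H),\tag{4}$$
so it maps onto $(V^{\otimes n})_k$.

A simple object of $\mathcal N_k$ lies in $\mathcal O_{\mathbf n}^{\{i\}}$ for some $i<k$. By Lemma 2, its class lies in $(1-qH_i)\mathcal H$. Since $u_k(1-qH_i)=0$, the map $\phi_k$ descends to an $\mathcal H$-linear surjection
$$\Phi:G(\mathcal Q_k(\mathbf n))\to(V^{\otimes n})_k .$$
Both sides have dimension $\binom nk$, so $\Phi$ is an isomorphism. By (O4), it turns $\theta_{\mathbf a}$ into right multiplication by $S_{\mathbf a}$, and in particular $\mathcal C_i$ into $C_i$.

By (b), the maps $[\mathcal E]$ and $[\mathbb L\mathcal F]$ are $\mathcal H$-linear. So are $E'$ and $F$. It therefore suffices to compare them on one generator of each weight space.

**The action of $\mathcal E$.** Take $N=M^{J_k}(e)$, whose class is $Y_k$. By (4), its image in $\mathcal Q_k(\mathbf n)$ satisfies $\Phi[N]=u_k/[k]!$, which generates $(V^{\otimes n})_k$. The object $\mathcal EN$ is the same module, viewed in $\mathcal Q_{k+1}(\mathbf n)$. So Lemma 1 gives
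$$\Phi[\mathcal EN]=\frac{u_{k+1}Y_k}{[k+1]!\,[n-k-1]_0!}=\frac{E'u_k}{[k]!}=E'\Phi[N].$$

**The action of $\mathbb L\mathcal F$.** Let $\mathbf b=(k+1,1,\dots,1)$. Then $D(w_{\mathbf b})=\{1,\dots,k\}$, so $w_{\mathbf b}$ lies in both $\Lambda_k(\mathbf n)$ and $\Lambda_{k+1}(\mathbf n)$. Let $f$ be its primitive idempotent.

For $j\in\{k,k+1\}$ put $X_j=\theta_{\mathbf b}M^{J_j}(e)\in\mathcal A_j$. For $N\in\mathcal A_j$, (O2) and (O4) give natural isomorphisms
$$\operatorname{Hom}(X_j,N)\cong\operatorname{Hom}(M^{J_j}(e),\theta_{\mathbf b}N)\cong\operatorname{Hom}(M(e),\theta_{\mathbf b}N)\cong\operatorname{Hom}(P(w_{\mathbf b}),N).$$
Thus $X_j\cong\bar A_jf$, and its image in $\mathcal Q_j(\mathbf n)$ is the projective module $B_jf$. By (1), $\mathbb L\mathcal FX_{k+1}\cong X_k$.

The class of $X_j$ is $Y_jS_{k+1}$. So (3), (4) and Lemma 1 give
$$\Phi[X_{k+1}]=\frac{u_{k+1}S_{k+1}}{[k+1]!}=u_{k+1},\qquad\Phi[X_k]=\frac{u_kS_{k+1}}{[k]!}=Fu_{k+1}.$$
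Hence $\mathbb L\mathcal F$ acts as $F$. This completes the categorification of the two actions on $V^{\otimes n}$.

### Step 4. Part (c) in general

Let $\iota_{\mathbf a}:V(\mathbf a)\to V^{\otimes n}$ be a composite of splits, and $\pi_{\mathbf a}:V^{\otimes n}\to V(\mathbf a)$ a composite of merges.

**Lemma 3.** *These maps do not depend on the chosen composites, and $\iota_{\mathbf a}$ is $U$-linear. Moreover $\pi_{\mathbf a}\iota_{\mathbf a}=[\mathbf a]!$, and $\iota_{\mathbf a}\pi_{\mathbf a}$ is right multiplication by $S_{\mathbf a}$.*

*Proof.* All these maps are tensor products over the parts of $\mathbf a$, so we may assume $\mathbf a=(n)$. Let $z_j\in V^{\otimes n}$ be the basis vector with a single $v_1$, in position $j$. Induction on $n$ with the formulas of §2.1 gives, for any bracketing,
$$\iota(v_0)=u_n,\quad\iota(v_1)=\sum_jq^{j-1}z_j=Fu_n,\quad\pi(u_n)=[n]!\,v_0,\quad\pi(z_j)=q^{j-n}[n-1]!\,v_1,\tag{5}$$
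and $\pi$ kills the other basis vectors. It follows that $\pi\iota=[n]!$. The map $\iota$ is $U$-linear because it preserves weights and $Eu_n=0$, $EFu_n=[n]u_n$, $F^2u_n=0$.

It remains to compare $\iota\pi$ with $S_n$, using $H_iS_n=q^{-1}S_n$. For $k\le n-2$ we have $u_kH_{n-1}=-qu_k$, which forces $u_kS_n=0$. So $S_n$ kills $u_k\mathcal H$. Next, $u_nS_n=[n]!\,u_n$ by (3). Finally $z_j=u_{n-1}H_{n-1}\cdots H_j$, so Lemma 1 gives
$$z_jS_n=q^{j-n}[n-1]!\,Fu_n .$$
In each case the result agrees with (5). ∎

Let $\iota'_{\mathbf a}=[T_{\mathbf a}^{\mathbf n}]$ and $\pi'_{\mathbf a}=[T_{\mathbf n}^{\mathbf a}]$, regarded as maps between $G(\mathcal Q(\mathbf a))$ and $G(\mathcal Q(\mathbf n))$. By (2), Step 3 and Lemma 3,
$$\pi'_{\mathbf a}\iota'_{\mathbf a}=[\mathbf a]!,\qquad\pi_{\mathbf a}\iota_{\mathbf a}=[\mathbf a]!,\qquad\Phi\,\iota'_{\mathbf a}\pi'_{\mathbf a}=\iota_{\mathbf a}\pi_{\mathbf a}\Phi .$$
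Define $\Phi_{\mathbf a}=\pi_{\mathbf a}\Phi\,\iota'_{\mathbf a}/[\mathbf a]!$. The three equations give
$$\iota_{\mathbf a}\Phi_{\mathbf a}=\Phi\,\iota'_{\mathbf a},\qquad\Phi_{\mathbf a}\pi'_{\mathbf a}=\pi_{\mathbf a}\Phi.\tag{6}$$
The maps $\iota_{\mathbf a},\iota'_{\mathbf a}$ are injective and $\pi_{\mathbf a},\pi'_{\mathbf a}$ are surjective. So (6) shows that $\Phi_{\mathbf a}$ is bijective. It preserves the index $k$.

Let $\mathbf b$ arise from $\mathbf a$ by merging two adjacent parts. By (6) and transitivity,
$$\iota_{\mathbf a}\Phi_{\mathbf a}[T_{\mathbf b}^{\mathbf a}]=\Phi\,\iota'_{\mathbf b}=\iota_{\mathbf b}\Phi_{\mathbf b}=\iota_{\mathbf a}\circ\mathrm{split}\circ\Phi_{\mathbf b},$$
$$\Phi_{\mathbf b}[T_{\mathbf a}^{\mathbf b}]\,\pi'_{\mathbf a}=\Phi_{\mathbf b}\pi'_{\mathbf b}=\pi_{\mathbf b}\Phi=\mathrm{merge}\circ\Phi_{\mathbf a}\pi'_{\mathbf a}.$$
Let $(\mathcal G,g)$ be $(\mathcal E,E')$ or $(\mathbb L\mathcal F,F)$. By (6), part (b) and Step 3,
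$$\iota_{\mathbf a}\Phi_{\mathbf a}[\mathcal G]=\Phi[\mathcal G]\,\iota'_{\mathbf a}=g\,\Phi\,\iota'_{\mathbf a}=\iota_{\mathbf a}\,g\,\Phi_{\mathbf a}.$$
Cancelling $\iota_{\mathbf a}$ and $\pi'_{\mathbf a}$ proves (c).

### Step 5. The normalisation: part (d)

Let $x\in\Lambda_k(\mathbf a)\subset\Lambda_k(\mathbf n)$. Define $\zeta\in\{0,1\}^n$ by $\zeta_j=1$ exactly when $x(j)>k$.

Write $x=wy$, where $w$ is the longest element of $\mathfrak S_k$ and $y$ is the shortest element of $(\mathfrak S_k\times\mathfrak S_{n-k})x$. Starting from $u_k$, each letter of a reduced word for $y$ changes some $v_{01}$ to $v_{10}$. Hence $u_kH_y=v_\zeta$ and $u_kH_x=q^{-k(k-1)/2}v_\zeta$. By Lemma 2 and (4), $\Phi[M^{J_k}(x)]=v_\zeta/[k]_0!$. Then (O4) and (6) give
$$\Phi_{\mathbf a}[\overline\Delta(x)]=q^{\ell(w_{\mathbf a})}\,\pi_{\mathbf a}(v_\zeta)/[k]_0! .$$

The permutation $x$ decreases on each block of $\mathbf a$, while its values greater than $k$ occur in increasing order. So on a block of size $a$, the sequence $\zeta$ is either $0\cdots0$ or $10\cdots0$. By (5), the map $q^{a(a-1)/2}\pi$ sends the corresponding vectors to $[a]_0!\,v_0$ and $[a-1]_0!\,v_1$. This proves (d) and the theorem. ∎

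## 4. A remark on the super Temperley–Lieb relations

Conjecture 7.8 of [Sa] proposes that the additional relations satisfied by the $C_i$ on $V^{\otimes n}$ also lift to $\mathcal Q(\mathbf n)$. One instance is
$$\mathcal C_1\mathcal C_3\mathcal C_2\mathcal C_1\mathcal C_3\oplus[2]^2\,\mathcal C_1\mathcal C_3\mathcal C_2\ \cong\ [2]\,(\mathcal C_1\mathcal C_3\mathcal C_2\mathcal C_1\oplus\mathcal C_1\mathcal C_3\mathcal C_2\mathcal C_3).$$

This fails on $\mathcal Q_n(\mathbf n)$ for every $n\ge4$. The quotient functor $\mathcal O_{\mathbf n}\to\mathcal Q_n(\mathbf n)$ is Soergel's functor, which is fully faithful on projectives. Evaluating the proposed isomorphism on $M(e)$ would therefore give an isomorphism between two projectives of $\mathcal O_{\mathbf n}$. Their classes in $\mathcal H$ differ. The class on the left involves $H_w$ for the length-five element $w=s_1s_3s_2s_1s_3$, while the class on the right involves only elements of length at most four. So part (a) cannot be strengthened in this way.
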